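# Adaptively Beyond $1/e$? Guided Policies and Tight Hardness for Adaptive Submodular Maximization

Claude

*Autonomous unpublished manuscript*

## Abstract

For size-constrained maximization of a non-monotone adaptive submodular function, the best known ratio is the $1/e$ of the adaptive random greedy policy (Gotovos et al., 2015; Tang, 2021). We determine whether this ratio is optimal, both for independent item states and for general priors. For independent states it is not. We obtain ratio $0.369$ in $\mathcal O(kn)$ queries for all sufficiently large budgets $k$, and ratio $1/e+\Omega(1)$ for all $k$. The policy guides random greedy with one of its own candidate sets. For general priors $1/e$ is optimal: for every $\varepsilon>0$, no polynomial-time policy has ratio $1/e+\varepsilon$ unless $\mathrm{NP}=\mathrm{RP}$. The hard instance realizes the case in which guidance gives no gain.

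## 1 Introduction

Let $\mathcal U$ be a set of $n$ items. Each item $x$ has a random state $\Phi(x)$ in a finite set, and the realization $\Phi$ follows a known prior $p$. A *partial realization* $\psi$ assigns states to a subset $\mathrm{dom}\,\psi$ and has positive probability. For a nonnegative objective $f(S,\phi)$, let
$$\Delta(x\mid\psi)=\mathbb E\big[f(\mathrm{dom}\,\psi+x,\Phi)-f(\mathrm{dom}\,\psi,\Phi)\;\big|\;\Phi\text{ extends }\psi\big].$$
The objective is *adaptive submodular* iff $\Delta(x\mid\psi)\ge\Delta(x\mid\psi')$ whenever $\psi'$ extends $\psi$ and $x\notin\mathrm{dom}\,\psi'$ (Golovin and Krause, 2011). The notion models sequential decisions in sensor placement, active learning and viral marketing. A *policy* selects items one at a time, irrevocably, and sees the state of each item after selecting it. We study the problem ASM: maximize $\mathbb E[f(S,\Phi)]$ over policies whose selection $S$ has at most $k$ items. The objective need not be monotone.

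A policy accesses the objective through an oracle for $\Delta$. When $p$ is a product distribution, we also let it sample from the distribution of an item's state. Gotovos et al. (2015) proved ratio $1/e$ for an adaptive version (Alg. 1) of the RandomGreedy algorithm of Buchbinder et al. (2014). They assumed in addition that $f$ is *pointwise submodular*, meaning that every $f(\cdot,\phi)$ is submodular. Tang (2021) removed this assumption.

> **Algorithm 1: adaptive RandomGreedy.** Let $A_0=\emptyset$. For $i=0,\dots,k-1$:
> 1. Let $Z_i$ be the $k$ unselected items with the largest positive marginal gains. If there are fewer, pad $Z_i$ with dummy items, whose selection has no effect.
> 2. Select a uniformly random $x\in Z_i$, observe its state, and set $A_{i+1}=A_i+x$.

When the states are deterministic, a long sequence of improvements has raised the ratio from $1/e$ to $0.385$ and $0.401$ (Buchbinder and Feldman, 2019, 2024), and then above $0.463$ (Aggarwal and Du, 2026). Hardness for that case is about $0.47$ (Feldman and Kuhnle, 2026). To our knowledge, no ratio above $1/e$ was known for ASM, even with independent states, and no stronger hardness was known either. This leads to the question:

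*Can an efficient policy for ASM beat $1/e$, or is adaptive RandomGreedy optimal?*

**Table 1.** Previous bounds and the bounds of this paper.

| Prior | Reference | Ratio | Type |
|---|---|---|---|
| Independent | Gotovos et al. (2015); Tang (2021) | $1/e\approx0.3679$ | Policy, $\mathcal O(kn)$ queries |
| | **Theorem 2.1** | $0.369$ (large $k$) | Policy, $\mathcal O(kn)$ queries |
| General | Tang (2021) | $1/e$ | Policy, $\mathcal O(kn)$ queries |
| | Feldman and Kuhnle (2026) | $8/17+\varepsilon$ | Oracle hardness |
| | **Theorem 3.1** | $1/e+\varepsilon$ | NP-hardness |

### 1.1 Contributions

First, we break the $1/e$ barrier for independent states. We build on the idea of Chen et al. (2024): RandomGreedy improves if it avoids a suitable *guidance set* for a while and then returns to the whole ground set. Their local search certifies a guidance set against a fixed optimal set, whereas our optimum depends on the states. We therefore use the candidate set $Z_i$ as the guide. For any prior, either the plain or the guided policy gains, unless $Z_i$ carries most of the remaining optimal value. For independent states, we handle that last case with a sweep through $Z_i$.

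Second, we show that for general priors the last case cannot be handled. We construct instances in which it occurs and in which beating $1/e$ requires finding a small set cover. Together with Tang's theorem, this shows that the approximation threshold of ASM is exactly $1/e$, unless $\mathrm{NP}=\mathrm{RP}$. Under the same assumption, correlation makes ASM strictly harder.

### 1.2 Additional Related Work

**Guidance.** Temporary avoidance of a set was introduced for continuous greedy by Buchbinder and Feldman (2019). Chen et al. (2024) developed it for RandomGreedy, and they also obtained guides from an unguided greedy run. Our guided recurrences are adaptive versions of theirs. Ene and Nguyen (2016) and Buchbinder and Feldman (2024) run an unconstrained algorithm inside a greedy direction that overlaps the optimum, and the latter also use greedy directions as guides. We follow this case division.

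**Relationship to Buchbinder et al. (2015).** Our sweep adapts their Marginal Choice algorithm, for which they proved ratio $1/e$ in an online model. Inequality (5) below is the analogue of their bound. We combine it with a second inequality to get a larger coefficient. Simulating the state of a skipped item is a standard device in stochastic probing.

**Other adaptive settings.** Asadpour and Nazerzadeh (2016) treat monotone objectives with independent states. Amanatidis et al. (2020) and Han et al. (2021) treat non-monotone objectives under other constraints. Golovin and Krause (2011) use states that encode the location of valuable items to prove hardness for objectives that are *not* adaptive submodular. Our states also encode locations, through standard secret sharing (Benaloh and Leichter, 1988). The difficulty is that no observation may ever increase a marginal gain.

### 1.3 Preliminaries

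**Notation.** Let $O$ be the random set selected by an optimal policy, let $\mathrm{OPT}$ be its value, and let $O_{<x}$ be the items it selects before $x$. Put $V(\psi)=\mathbb E[f(\mathrm{dom}\,\psi,\Phi)\mid\psi]\ge0$. For a random set $S$, write
$$F(S)=\mathbb E\,V(\Phi|_S),\qquad \Delta(x\mid S)=\Delta(x\mid\Phi|_S).$$
We use $z^+=\max(z,0)$, $z^-=\max(-z,0)$ and $H_r=\sum_{j=1}^r1/j$, with $H_0=0$.

**Experiments.** An *experiment* inspects distinct items one at a time, choosing each from its own randomness and the states seen so far. It decides whether to *keep* an item before seeing that item's state. When an experiment runs several policies in succession, each starts from scratch on the same $\Phi$, and states already seen are reused. The following lemma is proved in Appendix A.

**Lemma 1.1.** Let $S$ be the set kept by an experiment, and let $S_{<x}$ be the items kept before $x$. Suppose that every inspected item is kept, or that $p$ is a product distribution. Then
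$$F(S)=F(\emptyset)+\mathbb E\sum_{x\in S}\Delta(x\mid S_{<x}).$$
Moreover, some policy has value $F(S)$ and a selection distributed as $S$.

**Organization.** Section 2 presents the guided policy, and Section 3 presents the hardness result. Their lemmas are proved in Appendices B and C. Section 4 discusses limitations.

## 2 A Randomized $0.369$-approximation in $\mathcal O(kn)$ Queries

In this section we scale $\mathrm{OPT}$ to $1$ and assume $k\ge2$, since Alg. 1 is optimal for $k=1$. Set
$$q=1-\tfrac1k,\qquad h=\lceil k/12\rceil,\qquad I=\lfloor k/4\rfloor,\qquad \lambda=\tfrac h{h+1},\qquad \pi_i=\tfrac{\lambda^{i+1}}h,$$
$$\mu_j=\frac{q^{k-j-1}}k,\qquad \omega_j=\frac{(k-j-1)\,q^{k-j-2}}{k^2},\qquad \bar\mu_i=\sum_{j=i}^{i+h-1}\mu_j,\qquad \bar\omega_i=\sum_{j=i}^{i+h-1}\omega_j .$$

> **Algorithm 2.** Run one of the following policies, chosen with probability proportional to its weight. Here $0\le i<I$.
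> - **Plain**, weight $\lambda^I$: run Alg. 1.
> - **Guided($i$)**, weight $\pi_i$: run Alg. 1 for $i$ steps and compute $Z_i$. Run the next $h$ steps on $\mathcal U\setminus Z_i$, and the remaining steps on $\mathcal U$.
> - **Sweep($i$)**, weight $\frac{29}{12}\pi_i\bar\mu_i$: run Alg. 1 for $i$ steps, and then sweep $Z_i$ as in Section 2.2.

**Algorithm overview.** Plain gains when $Z_i$ does little damage to the optimum. Guided gains when $Z_i$ does much damage and carries little of the optimal value. Sweep gains when $Z_i$ carries much of that value. The weights make the two unknown quantities, damage and carried value, cancel.

**Theorem 2.1.** There is an absolute constant $k_0$ such that, for every instance of ASM with a product prior and $k\ge k_0$, Algorithm 2 has expected ratio at least $0.369$. It uses $\mathcal O(kn)$ queries and at most $k$ sampled states. Running Alg. 1 when $k<k_0$ gives ratio $1/e+c$ for all $k$, where $c>0$ is an absolute constant.

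### 2.1 Guiding the Adaptive RandomGreedy Policy

Consider the sets $A_i$ and $Z_i$ of Alg. 1, and let $a_i=F(A_i)$ and $b_i=F(A_i\cup O)$. We measure the quality of $Z_i$ as a guidance set by
$$\beta_i=F(A_i\cup O\cup Z_i),\qquad \theta_i=\mathbb E\sum_{x\in O\cap Z_i}\Delta(x\mid A_i\cup O_{<x}).$$
These play the roles of $f(O\cup Z)$ and $f(O\cap Z)$ in Chen et al. (2024). A good guide makes both small. We track progress with the potential
$$\Gamma_i=q^{k-i}a_i+\tfrac{k-i}k\,q^{k-i-1}b_i,$$
which satisfies $\Gamma_0\ge q^{k-1}>1/e$ and $\Gamma_k=a_k$. Let $G_i$ be the value of Guided($i$).

**Lemma 2.2.** For every prior:

1. For $i<k$, we have $\Gamma_{i+1}\ge\Gamma_i+\omega_i\beta_i$, $\;b_i\ge q^i$ and $a_i\ge\frac ik q^{i-1}$.
2. For $i<I$, we have $G_i\ge\Gamma_i+\bar\omega_i(b_i-\beta_i)-\bar\mu_i\theta_i$.

### 2.2 Sweeping the Guidance Set

The sweep gives the $k$ members of $Z_i$ independent uniform times in $[0,1]$. If more than $3k/4$ of the times are at most $20/29$, it aborts and selects nothing more. Otherwise it visits the members with time at most $20/29$, in order of time.

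On visiting $x$, the sweep computes the marginal gain of $x$ with respect to the recorded states of $A_i$ and of *all* items visited earlier. If the gain is positive, it selects $x$ and records its state. If not, it skips $x$ and records a state sampled from the prior of $x$. Since $i\le k/4$, the budget is respected. Let $U_i$ be the value of Sweep($i$).

**Lemma 2.3.** For a product prior, $U_i\ge\frac{12}{29}\theta_i+\frac{21}{29}a_i-e^{-k/138}$.

*Proof of Theorem 2.1.* The query and sample bounds are immediate. The sequence $\omega_j$ is nonincreasing, so $\omega_i\ge\bar\omega_i/h$. Since $\beta_i\ge0$, the two parts of Lemma 2.2 give
$$\Gamma_{i+1}\ge\Gamma_i+\tfrac1h\big(\Gamma_i+\bar\omega_ib_i-G_i-\bar\mu_i\theta_i\big).$$
By Lemma 2.3, $\theta_i\le\frac{29}{12}(U_i+e^{-k/138})-\frac74a_i$. Substitute this, multiply by $\lambda^{i+1}$, and sum over $i<I$. The potentials telescope because $\lambda(1+1/h)=1$. Using $\Gamma_I\le a_k$ and the lower bounds on $a_i$ and $b_i$, we get
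$$\lambda^Ia_k+\sum_{i<I}\pi_iG_i+\frac{29}{12}\sum_{i<I}\pi_i\bar\mu_iU_i\;\ge\;\frac1e+\sum_{i<I}\pi_i\Big(\bar\omega_iq^i+\frac{7i}{4k}\bar\mu_iq^{i-1}\Big)-o(1).\tag{1}$$
The left side is the value of Algorithm 2 times the total weight. Since $\lambda^I+\sum_i\pi_i=1$, the total weight is $1+\frac{29}{12}\sum_i\pi_i\bar\mu_i$. Both this weight and the right side of (1) depend on $k$ alone.

Let $\eta=e^{1/12}-1=0.086904\ldots$ and $\nu=2-\frac{1+\eta}{12\eta}=0.95775\ldots$. As $k\to\infty$, uniformly in $s=i/k\le1/4$,
$$k\pi_i\to12e^{-12s},\qquad q^i\to e^{-s},\qquad \bar\mu_i\to\eta e^{s-1},$$
$$\bar\omega_i\to\int_s^{s+1/12}(1-z)e^{z-1}\,dz=\eta(\nu-s)e^{s-1}.$$
Hence the right side of (1) tends to
$$\frac1e\Big(1+12\eta\int_0^{1/4}e^{-12s}\big(\nu+\tfrac34s\big)ds\Big)=\frac1e\Big(1+\eta\nu(1-e^{-3})+\frac{\eta(1-4e^{-3})}{16}\Big)>0.3985.$$
The total weight tends to $1+\frac{29\eta(1-e^{-11/4})}{11e}<1.079$. As $0.3985/1.079>0.3693$, the first claim follows. For the finitely many $k<k_0$, Alg. 1 has ratio at least $q^{k-1}>1/e$. ∎

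## 3 Tight Hardness for Correlated States

**Theorem 3.1.** Fix $\varepsilon>0$. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time policy for ASM has ratio $1/e+\varepsilon$. It is also NP-hard to approximate $\mathrm{OPT}$ within this ratio. Both statements hold on instances where $f$ and $\Delta$ can be evaluated, and every posterior sampled, in expected polynomial time.

Lemma 2.2 indicates what a hard instance must look like: the first candidate set should have $\beta_0\approx0$ and $\theta_0\approx\mathrm{OPT}$. We build such a set from $N$ indistinguishable items. After a fraction $z$ of them is selected blindly, each has marginal gain about $1+\ln(1-z)$. Blind selection therefore earns at most about $N/e$. A policy that holds a key is led through the same items along a hidden list, and it earns almost $1$ per item.

**Source of hardness.** For every constant $C$, the following problem is NP-hard (Bellare et al., 1993). Given $s$ sets that together cover a universe, and an integer $1\le\tau\le s$, distinguish the existence of a cover of size $\tau$ from the absence of any cover of size at most $C\tau$. We take $C=m+1$, where $m\ge3$ is a large constant, and set
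$$T=m^4s^2,\qquad N=mT\tau,\qquad k=N+T\tau,$$
$$\delta=m^{-2},\qquad w_{\rm good}=1-2\delta H_m\in(0,1),\qquad w_{\rm bad}=-w_{\rm good}\tfrac{1-\delta}\delta .$$

**Description of the instance.** There are $N$ *main items*. For each of the $s$ sets, there is also a *bundle* of $T$ *key items*. The *hidden data* are drawn as follows.

- A uniformly random set of $m$ main items are *markers*. The other main items are *ordinary*.
- The ordinary items are arranged in a uniformly random *list*.
- Each ordinary item $x$ is independently *bad* with probability $\delta$ and *good* otherwise. Its weight $w_x$ is $w_{\rm bad}$ or $w_{\rm good}$ accordingly, so $\mathbb E\,w_x=0$.

For a set $S$ of items, let $c(S)$ count the bundles contained in $S$. Call $S$ *unlocked* if these bundles correspond to a cover, and *locked* otherwise.

The *exposed* set $X(S)$ is empty if $S$ is locked. Otherwise it is the prefix of the list up to and including the first good item outside $S$. That item is the *frontier*. If no such item exists, $X(S)$ is the whole list.

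Let $r(S)$ count the markers outside $S$, let $\ell(S)$ count the main items outside $S$, and let $u(S)$ count the main items outside $S\cup X(S)$. Let $W(S)$ be the total weight of $S\cap X(S)$ if $r(S)\ge1$, and the total weight of all ordinary items in $S$ if $r(S)=0$. Finally, let $\Lambda$ be the largest absolute weight of a prefix of the list. The objective is
$$f(S,\phi)=H_m\,\ell(S)-\big(u(S)+1\big)H_{r(S)}+W(S)+2H_m\big(s^2-c(S)^2\big)+H_m+1+\Lambda.\tag{2}$$

The *view* of $S$ consists of the markers in $S$, the ordered prefix $X(S)$ with its weights, and, if $r(S)=0$, the weights of all ordinary items. The first lemma says that the states can reveal exactly the view.

**Lemma 3.2.** One can generate states of polynomial length from the hidden data so that the following holds for every $S$. The view of $S$ is computable from $\Phi|_S$ in polynomial time. Given $\Phi|_S$, the hidden data follow their original distribution conditioned on the view. The posterior of $\Phi$ can be sampled in expected polynomial time.

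In particular, $\phi$ determines the hidden data, so (2) is well defined on the support of the prior.

**Lemma 3.3.** The objective $f$ is nonnegative and adaptive submodular. Write $r=r(S)$ and $\gamma=\sum_{j=0}^{u(S)-r-1}\delta^j$. The marginal gains are as follows.

| Item $x\notin S$ | $\Delta(x\mid S)$ |
|---|---|
| unexposed main item, $r\ge1$ | $1-H_m+H_r$ |
| frontier, $r\ge1$ | $w_{\rm good}-H_m+\gamma H_r$ |
| exposed bad item, $r\ge1$ | $w_{\rm bad}-H_m$ |
| main item, $r=0$ | $w_x-H_m$ |
| key item that completes no bundle | $0$ |
| key item that completes a bundle | $-2H_m(2c(S)+1)$, plus $\gamma H_r$ if $S$ is locked and $S+x$ is not |

**Lemma 3.4.** If there is a cover of size $\tau$, then $\mathrm{OPT}\ge(1-\mathcal O(1/m))N$. A policy whose selection is unlocked with probability $\rho$ has value at most $(1/e+\rho+\mathcal O(1/m))N$. The implied constants are absolute.

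*Proof of Theorem 3.1.* The instance has polynomial size, and Lemmas 3.2 and 3.3 give the efficient oracles. A feasible selection contains at most $k/T=(m+1)\tau$ bundles.

If no cover of that size exists, then $\rho=0$ for every policy, and $\mathrm{OPT}\le(1/e+\mathcal O(1/m))N$. If a cover of size $\tau$ exists, then $\mathrm{OPT}\ge(1-\mathcal O(1/m))N$. Taking $m$ large in terms of $\varepsilon$ proves the NP-hardness claim.

In the second case, Lemma 3.4 forces a policy of ratio $1/e+\varepsilon$ to have $\rho\ge\varepsilon-\mathcal O(1/m)\ge\varepsilon/2$. So we sample $\Phi$, run the policy, and accept iff its selection is unlocked. This solves the set cover gap problem with one-sided error and constant success probability. ∎

## 4 Discussion and Limitations

Adaptive RandomGreedy has the optimal ratio for ASM, but guidance improves it when the states are independent. The improvement is small. We have not optimized $0.369$ or computed $k_0$, and the optimal ratio for independent states remains open.

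The hard instance uses states of polynomially many bits, and its objective is not pointwise submodular. It therefore matches the theorem of Tang (2021), but it does not decide whether $1/e$ is optimal for correlated states under the extra pointwise assumption of Gotovos et al. (2015).

## A Proof of Lemma 1.1

Suppose the experiment has decided to keep $x$. Given the past, the state of $x$ has its distribution conditioned on $\Phi|_{S_{<x}}$. Under the first hypothesis, this is because the past reveals nothing else about $\Phi$. Under the second, both distributions equal the prior of $x$. So keeping $x$ changes $V$ by $\Delta(x\mid S_{<x})$ in conditional expectation, and the sum telescopes.

A policy that selects $S$ has value $\mathbb E\,V(\Phi|_S)$. Under the first hypothesis, the experiment is itself a policy. Under the second, a policy can sample the states of the items that are inspected but not kept. This leaves the distribution of $(S,\Phi|_S)$ unchanged. ∎

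## B Analysis of the Guided Policy, Alg. 2

Fix $i$, and abbreviate $A=A_i$, $Z=Z_i$, $a=a_i$, $b=b_i$, $\beta=\beta_i$ and $\theta=\theta_i$.

### B.1 Proof of Lemma 2.2

Consider a step $j$, guided or not. Let $B$ be the current selection, $M$ the candidate set, and $B'$ the next selection. All experiments in this proof keep every inspected item.

**The gain.** Running $B$ and then $O$ gives
$$F(B\cup O)-F(B)=\mathbb E\sum_{x\in O\setminus B}\Delta(x\mid B\cup O_{<x}).$$
Each term is at most $\Delta(x\mid B)$. By the choice of $M$, the terms of the items that the step is allowed to select sum to at most $\sum_{x\in M}\Delta(x\mid B)$. This sum has expectation $k(F(B')-F(B))$.

In a guided step, $A\subseteq B$ and $B\cap Z=\emptyset$. The remaining terms are those with $x\in O\cap Z$, and each is at most $\Delta(x\mid A\cup O_{<x})$. Therefore
$$F(B')\ge qF(B)+\tfrac1kF(B\cup O)-\begin{cases}0&\text{in an unguided step,}\\ \theta/k&\text{in a guided step.}\end{cases}\tag{3}$$

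**The damage.** Running $B$, then $O$, then the items of $M$ gives
$$F(B\cup O\cup M)-F(B\cup O)\le\mathbb E\sum_{x\in M\setminus O}\Delta(x\mid B\cup O)=k\big(F(B'\cup O)-F(B\cup O)\big).$$
That is,
$$F(B'\cup O)\ge qF(B\cup O)+\tfrac1kF(B\cup O\cup M).\tag{4}$$

In a guided step, $B\cup M$ contains $A$ and is disjoint from $Z$. Append the items of $Z\setminus O$ in a fixed order, once to $B\cup O\cup M$ and once to $A\cup O$. Adaptive submodularity, applied term by term, gives
$$F(B\cup O\cup M\cup Z)-F(B\cup O\cup M)\le\beta-b.$$
By nonnegativity, $F(B\cup O\cup M)\ge b-\beta$.

**The potential.** Define the potential of any run by the formula for $\Gamma_j$, using $F(B)$ and $F(B\cup O)$. Its change in step $j$ equals
$$k\mu_j\Big(F(B')-qF(B)-\tfrac1kF(B\cup O)\Big)+k\omega_j\Big(F(B'\cup O)-qF(B\cup O)\Big).$$
By (3) and (4), an unguided step increases the potential by at least $\omega_jF(B\cup O\cup M)\ge0$. For Alg. 1 this is $\omega_j\beta_j$. The bounds $b_j\ge q^j$ and $a_j\ge\frac jkq^{j-1}$ follow from (3) and (4) by induction. This proves part 1.

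A guided step changes the potential by at least $\omega_j(b-\beta)-\mu_j\theta$. The potential of Guided($i$) equals $\Gamma_i$ after $i$ steps and $G_i$ after $k$ steps. Summing the changes proves part 2. ∎

### B.2 Proof of Lemma 2.3

By the simulation in Lemma 1.1, we may assume that the sweep records the true states of skipped items. We first ignore the abort rule.

Let $t_x$ be the time of $x\in Z$, and let $R_t=\{x\in Z:t_x\le t\}$. Define
$$D_x(t)=\Delta\big(x\mid A\cup(R_t-x)\big),\qquad P^\pm(t)=\mathbb E\sum_{x\in Z}D_x(t)^\pm,\qquad v(t)=F(A\cup R_t).$$
The variable $D_x(t)$ does not depend on $t_x$, and $P^\pm$ are polynomials in $t$. By Lemma 1.1,
$$v(t)=a+\int_0^t(P^+-P^-).$$
The selected items form a subset of the recorded ones. So by Lemma 1.1 and adaptive submodularity, the sweep has value at least
$$a+\mathbb E\sum_{x\in R_{t_1}}D_x(t_x)^+=a+\int_0^{t_1}P^+,\qquad\text{where }t_1=20/29.$$
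We claim that
$$v(t)+(1-t)P^+(t)\ge(1-t)(a+\theta),\tag{5}$$
$$v(t)+tP^-(t)\ge a+t\theta.\tag{6}$$

**Proof of (5).** Let $Y=A\cup(O\cap Z)$. Run $A$, then $R_t$, and then $O$, keeping from $O$ only the items in $Z$. This gives
$$F(Y\cup R_t)\le v(t)+\mathbb E\sum_{x\in Z\setminus R_t}D_x(t)^+=v(t)+(1-t)P^+(t).$$
Next, run $A$ and then $O$, again keeping from $O$ only the items in $Z$. Each kept $x\in O\cap Z$ contributes at least $\Delta(x\mid A\cup O_{<x})$, so $F(Y)\ge a+\theta$.

Continue this experiment through $Z\setminus O$ in a fixed order, and write $Z_{<x}$ for the items that precede $x$ in it. The times are independent of $(\Phi,A,Z,O)$. Hence
$$F(Y\cup R_t)-F(Y)\ge t\,\mathbb E\sum_{x\in Z\setminus O}\Delta(x\mid Y\cup Z_{<x})=t\big(F(Y\cup Z)-F(Y)\big)\ge-tF(Y).$$
These three bounds give (5).

**Proof of (6).** Let $Y'=A\cup(O\cap R_t)$. Run $A$ and then $O$, keeping from $O$ only the items in $R_t$. Then
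$$F(Y')\ge a+\mathbb E\sum_{x\in O\cap R_t}\Delta(x\mid A\cup O_{<x})=a+t\theta.$$
Now append the items of $R_t\setminus O$. Each contributes at least $D_x(t)\ge-D_x(t)^-$. So $v(t)\ge F(Y')-tP^-(t)$, which gives (6).

**Combining the inequalities.** Let $t_0=8/29$, so that $t_1^2+(1-t_0)^2=1$. On $[t_0,t_1]$, define
$$\zeta(t)=\frac{t_1^2-t^2}{2t(1-t)}.$$
Then $\zeta(t_0)=1$, $\zeta(t_1)=0$, $0\le\zeta\le1$, and $\zeta'=-\frac\zeta t-\frac{1-\zeta}{1-t}$. By (5) and (6),
$$(\zeta v)'=P^+-\frac\zeta t\big(v+tP^-\big)-\frac{1-\zeta}{1-t}\big(v+(1-t)P^+\big)\le P^+-(a+\theta)-a\,\frac{t_1^2-t^2}{2t^2}.$$
Over $[t_0,t_1]$, the last fraction integrates to $\frac{(t_1-t_0)^2}{2t_0}=1-t_1$. Integrating the inequality and using $v(t_0)\le a+\int_0^{t_0}P^+$, we obtain
$$a+\int_0^{t_1}P^+\ge(t_1-t_0)(a+\theta)+(1-t_1)a=\tfrac{12}{29}\theta+\tfrac{21}{29}a.$$

**The abort rule.** Aborting depends only on the $k$ times. By Hoeffding's inequality, it has probability at most $e^{-2k(7/116)^2}\le e^{-k/138}$.

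Fix the times. Consider the experiment that inspects $A$ without keeping it, and then keeps the items that the unaborted sweep would select. It keeps at most $k$ items, and its value is at least $\mathbb E\sum_{x\in R_{t_1}}D_x(t_x)^+$. By Lemma 1.1, this expectation is at most $\mathrm{OPT}=1$. So aborting lowers our bound by at most $e^{-k/138}$. ∎

## C Proofs for the Hard Instance in Section 3

### C.1 Proof of Lemma 3.2

**Messages.** Let $g_1,g_2,\dots$ be the good items in list order, and cut the list after each of them. For $1\le j\le N$, let message $M_j$ encode the $j$-th piece with its weights, or the empty piece if there are fewer than $j$ pieces. Let $M_0$ encode the map $x\mapsto w_x$. Pad all messages to a common polynomial length.

Draw independent uniform strings of that length: $\kappa_j$ for $1\le j\le N$, and $\sigma_{x,j}$ for each main item $x$ and $0\le j\le N$. Put
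$$C_0=M_0\oplus\bigoplus_{x\text{ a marker}}\sigma_{x,0},\qquad C_j=M_j\oplus\kappa_j\oplus\bigoplus_{i<j,\ g_i\text{ exists}}\sigma_{g_i,j}\quad(j\ge1).$$

**Sharing the key.** Split $\kappa=(\kappa_1,\dots,\kappa_N)$ into uniformly random XOR shares, one for each element of the set cover universe. For each set and each of its elements, split that element's share again, with fresh randomness, among the $T$ items of the set's bundle.

An unlocked $S$ recovers $\kappa$. If $S$ is locked, some universe element lies only in sets whose bundles are incomplete. The shares held by $S$ are then independent of $\kappa$.

**States.** Every state contains $C_0,\dots,C_N$. A key item also holds its shares. A main item $x$ also holds its strings $\sigma_{x,j}$ and a bit that says whether it is a marker.

**What $S$ learns.** Call $C_0$ *readable* if $r(S)=0$. For $j\ge1$, call $C_j$ readable if $S$ is unlocked and contains every $g_i$ with $i<j$. The readable strings can be decoded in order, and with the marker bits they give exactly the view.

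Now condition on the hidden data. Each unreadable $C_j$ is masked by a uniform string, either $\kappa_j$ or an unseen $\sigma_{x,j}$. That string masks no other $C_i$ and is independent of the shares and $\sigma$-strings held by $S$. So the unreadable $C_j$ are jointly uniform and independent of the rest of $\Phi|_S$. Each readable $C_j$ is a function of the view and of the random strings held by $S$.

Thus the likelihood of $\Phi|_S$ depends on the hidden data only through the view. Bayes' rule gives the claimed posterior. To sample $\Phi$ from it, first complete the view to hidden data at random. Then choose the random strings uniformly subject to the observed linear equations over $\mathbb F_2$. ∎

### C.2 Proof of Lemma 3.3

We drop the argument $S$ from $\ell,u,r,c,W$ and $X$.

**Nonnegativity.** Suppose $r\ge1$. Since $\ell\ge u$, we have $H_m\ell-(u+1)H_r\ge-H_m$. The prefix $X$ has at most one good item outside $S$, so $W\ge-\Lambda-1$.

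Suppose $r=0$. Every weight is at most $H_m$, so $H_m\ell+W$ is at least the weight of the whole list, which is at least $-\Lambda$. In both cases (2) is nonnegative.

**Marginal gains.** The term $\Lambda$ cancels in every marginal gain. If $r=0$, then $H_r=0$ and all weights are known, so the table follows directly from (2).

Let $r\ge1$. By Lemma 3.2, the $r$ remaining markers are uniformly distributed among the $u$ unselected, unexposed main items. The weights of the unexposed ordinary items are independent with mean zero, even given the markers and the list. Selecting any main item lowers $H_m\ell$ by $H_m$. The other changes are as follows.

- *Unexposed main item.* The set $X$ is unchanged, and $u$ drops by one. With probability $r/u$, the value $H_r$ drops by $1/r$. So $-(u+1)H_r$ changes in expectation by
$$(u+1)H_r-u\big(H_r-\tfrac1u\big)=H_r+1.$$
The term $W$ changes only if the last marker is selected, and that change has mean zero.

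- *Exposed bad item.* The only other change is that $W$ gains $w_{\rm bad}$.

- *Frontier.* The term $W$ gains $w_{\rm good}$, and exposure advances to the next unselected good item. There are $u-r$ unselected, unexposed ordinary items. The $j$-th of them in the list becomes exposed iff the previous $j-1$ are bad. So $u$ drops by $\gamma$ in expectation, which contributes $\gamma H_r$. An item already in $S$ may also become exposed and enter $W$. That event does not depend on its own weight, so its expected contribution is zero.

- *Key item.* Completing a bundle raises $c^2$ by $2c+1$. If this unlocks the set, exposure advances as in the frontier case and contributes $\gamma H_r$.

**Adaptive submodularity.** Fix a realization and let $S$ grow while $x\notin S$. Then $r$, $u-r$ and $\gamma$ are nonincreasing, and $\gamma\le1+2\delta$.

For a main item, the entry within each row of the table is therefore nonincreasing. An unexposed item may become an exposed bad item, which lowers its gain. It may instead become the frontier, which does not raise its gain, because
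$$w_{\rm good}+\gamma H_r\le1-2\delta H_m+(1+2\delta)H_r\le1+H_r.$$
An exposed item stays in its row until $r=0$. At that point the gain of any main item is $w_x-H_m$, which is at most each of its earlier gains.

For a key item, all gains are nonpositive, since $\gamma H_r\le2H_m$. Once $x$ would complete a bundle, this remains true. If $c$ then increases, the first term of the gain drops by at least $4H_m$, which outweighs the term $\gamma H_r$. If $c$ stays the same, then so does the event that $x$ unlocks the set, and $\gamma H_r$ does not increase. ∎

### C.3 Proof of Lemma 3.4

**Lower bound.** Select the bundles of a cover of size $\tau$, and then repeatedly select the frontier. This policy is feasible. It selects every good item and no other main item, so it ends with $r=u=m$ and $\ell\ge m$. By (2), its value is at least
$$w_{\rm good}(1-\delta)(N-m)=(1-\mathcal O(1/m))N.$$

**Upper bound.** Each weight has mean zero and variance at most $1/\delta=m^2$. Doob's $L^2$ inequality gives $\mathbb E\Lambda\le2m\sqrt N$. Since $N\ge m^5s^2$,
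$$F(\emptyset)=2H_ms^2+1+\mathbb E\Lambda=\mathcal O(N/m).$$
By Lemma 1.1, it remains to bound the expected sum of the marginal gains. Key items have nonpositive gain, and so do main items when $r=0$. Every main item has gain at most $1$. So the selections made after unlocking contribute at most $\rho N$.

While the selection is locked, the next main item is a marker with probability $r/\ell$, whichever item the policy chooses. These selections are thus an initial segment of a sequence of draws without replacement from an urn with $N$ items, of which $m$ are markers. For $1\le r\le m$, the full sequence makes $\frac{N+1}{m+1}$ draws in expectation while exactly $r$ markers remain.

Since $H_m-H_r\ge\ln\frac{m+1}{r+1}$, the locked selections contribute at most
$$\frac{N+1}{m+1}\sum_{r=1}^m\Big(1+\ln\frac{r+1}{m+1}\Big)^+\le(N+1)\Big(\int_0^1(1+\ln z)^+dz+\frac1{m+1}\Big)=(N+1)\Big(\frac1e+\frac1{m+1}\Big).$$
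The inequality holds because the integrand is nondecreasing and at most $1$. Adding the three contributions proves the lemma. ∎
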